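\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\CCM}{\mathrm{CCM}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Cyc}{\mathrm{Cyc}}
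\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}

\title{Higher amalgamation in $\mathrm{CCM}$ and the homotopy groups of the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45, Secondary 03C65, 32J27, 55Q40}
\keywords{model theory, compact complex manifolds, higher amalgamation, homotopy groups of spheres}

\begin{document}

\begin{abstract}
We prove that definable groupoids do not account for all failures of higher amalgamation in $\CCM$, the theory of compact complex manifolds. We exhibit an algebraically closed set over which $n$-amalgamation holds exactly for $n\leq 4$. Over this set we find a type $p$ whose obstruction group $\Gamma_n(p)$ is, for every $n\geq 2$, the profinite completion of $\pi_{n-1}(\Sp^3)$. In particular, a single type carries obstructions in all sufficiently large dimensions.
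\end{abstract}

\maketitle

\section{Introduction}

This article concerns the amalgamation of independent systems in $\CCM$, the theory of compact complex spaces with predicates for their analytic subsets. In a stable theory, 3-amalgamation over an algebraically closed set follows from stationarity, but 4-amalgamation may fail. Hrushovski \cite{hrushovski} showed that it fails precisely in the presence of definable finite groupoids that cannot be eliminated, and that the same groupoids govern the imaginaries which appear on adding a generic automorphism; see also \cite{gk}. Goodrick, Kim and Kolesnikov developed the theory in higher dimensions \cite{gkkboundary,gkkpoly,gkkhurewicz}. They attach to a strong type $p$ profinite groups $\Gamma_n(p)$ which obstruct unique amalgamation, and relate the first non-trivial one to the homology of $p$ by an analogue of the Hurewicz theorem.

Examples are much scarcer than the general theory would suggest. Algebraically closed fields have no obstructions at all \cite[(1.9)]{acfa}. Answering a question of Hrushovski, Pastori and Spiga \cite{pastorispiga} constructed for each $n$ a stable theory in which amalgamation first fails in dimension $n+2$, but these theories are built for the purpose. The main example that occurs in nature is due to Bays, Hils and Moosa \cite{bhm}, who proved that 3-uniqueness, and hence 4-amalgamation, fails in $\CCM$. Their obstruction is a groupoid. This leaves open whether $\CCM$ has any obstructions of higher dimension and, if so, whether their dimension is bounded. As far as we know, nothing was known in this direction. We answer both questions.

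\subsection*{Set-up and previous results}
We use that $\CCM$ is totally transcendental and eliminates quantifiers and imaginaries \cite{zilber,pillay,moosa}. As in \cite{bhm}, our example is the generic fibre of a holomorphic bundle on a manifold without divisors. By a theorem of Elencwajg and Forster \cite{ef}, there is a two-dimensional complex torus $X$ with trivial N\'eron--Severi group which carries a holomorphic vector bundle $E$ of rank $2$ without coherent subsheaves of rank $1$. Let $a$ be a generic point of $X$, let $A=\acl(a)$, and let $p$ be the type over $A$ of a generic vector of the fibre $E_a$. Only compact K\"ahler manifolds are needed to define these objects.

\subsection*{Presentation of results}
The first result determines for which $n$ amalgamation holds over $A$.

\begin{theoremintro}(See Theorem \ref{thm:exact}.)\label{thmA}
Let $n\geq 3$. In $\CCM$, $n$-amalgamation holds over $A$ if and only if $n\leq 4$.
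\end{theoremintro}

The positive part rests on the vanishing of $\pi_2$ for a punctured torus. For $n=5$ a cube root of a cross-ratio provides a counterexample. The remaining cases follow from our second result, in which a hat denotes profinite completion.

\begin{theoremintro}(See Theorem \ref{thm:gamma}.)\label{thmB}
For all $n\geq 2$ we have $\Gamma_n(p)\cong\widehat{\pi}_{n-1}(\Sp^3)$. On the other hand, if $q$ is the non-forking extension of $p$ to the algebraic closure of $A$ and a non-empty finite Morley sequence of $p$, then $\Gamma_n(q)=1$ for all $n\geq 2$.
\end{theoremintro}

Thus the groups $\Gamma_2(p),\Gamma_3(p),\Gamma_4(p),\dots$ are
\[1,\quad 1,\quad \widehat{\Z},\quad \Z/2,\quad \Z/2,\quad \Z/12,\quad\dots\]
By \cite{imw} they are non-trivial for all $n\geq 4$. The second assertion shows that these obstructions are not inherited from obstructions of smaller dimension over a larger base in the same Morley sequence.

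To prove Theorem \ref{thmB} we first show that the algebraic closure of a tuple of vectors is controlled by the field generated by their determinants. Letting one vector vary, we then describe $\Gamma_n(p)$ by inertia groups on a projective line with infinitely many punctures. The key step is Proposition \ref{prop:colours}, which shows that all but $n-1$ of the punctures can be discarded. What remains is a profinite form of the description of $\pi_*(\Sp^2)$ by intersections of normal subgroups of a free group. That description is due to Wu \cite{wu}, building on Milnor \cite{milnor}, and its connection with configurations of points on the sphere was found by Berrick, Cohen, Wong and Wu \cite{bcww}.

\subsection*{Structure of the article}
Section \ref{sec:prelim} collects the background from model theory and homotopy theory. Section \ref{sec:criterion} relates amalgamation to the groups $\Gamma_n$ in an arbitrary stable theory. We prove 4-amalgamation over $A$ in Section \ref{sec:four} and refute 5-amalgamation in Section \ref{sec:five}. The groups $\Gamma_n(p)$ are computed in Section \ref{sec:spheres}, and Section \ref{sec:questions} contains some remarks and questions.

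\section{Preliminaries}\label{sec:prelim}

\subsection{The theory $\CCM$}
The standard model of $\CCM$ has a sort for each reduced irreducible compact complex space, and a predicate for each closed analytic subset of a finite product of sorts. We work in a monster model and write $K\supseteq\C$ for the interpretation of the complex affine line. The term \emph{Zariski open} refers to the complement of a closed analytic subset of a compact space.

\begin{fact}(See \cite{zilber,pillay,moosa}.)\label{fact:ccm}
\begin{enumerate}
\item $\CCM$ is totally transcendental and eliminates quantifiers and imaginaries. Every finite tuple $b$ is a generic point of an irreducible compact complex space $\loc(b)$.
\item The field $K$ is algebraically closed and stably embedded. Its induced structure is the field structure with constants for $\C$.
\end{enumerate}
\end{fact}

We will pass between algebraic closures and covering spaces by means of the following dictionary.

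\begin{fact}\label{fact:covers}
Let $U$ be a connected complex manifold which is Zariski open in an irreducible compact complex space, and let $b$ be a generic point of $U$.
\begin{enumerate}
\item If $c\in\acl(b)$, then $\loc(b,c)\to\loc(b)$ restricts to a connected finite covering of a dense Zariski open subset of $U$. We say that this covering is \emph{attached to} $c$.
\item Every connected finite covering of $U$ is attached to some $c\in\acl(b)$.
\item If, over some dense Zariski open set, the covering attached to $c$ is a quotient of a Galois covering attached to $c'$, then $c\in\dcl(b,c')$.
\end{enumerate}
\end{fact}

Here (1) follows from quantifier elimination and (2) is the extension theorem of Grauert and Remmert \cite{gr}. For (3), note that the graph of a morphism of coverings is a connected component of their fibre product, and is therefore definable.

\subsection{Independent amalgamation}
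In this subsection and in Section \ref{sec:criterion} we work in any stable theory with elimination of imaginaries, over a small algebraically closed set $C$.

\begin{notation}
We write $[n]=\{1,\dots,n\}$. If $a_1,\dots,a_n$ are (possibly infinite) tuples, independent over $C$, and $S\subseteq[n]$, we put $\bar a_S=\acl(C,a_i:i\in S)$. We abbreviate $S\setminus\{i\}$ to $S\setminus i$.
\end{notation}

\begin{definition}
An \emph{$n$-amalgamation problem over $C$} is a functor $\fa$ from the poset of proper subsets of $[n]$ to the category of algebraically closed supersets of $C$ and elementary maps over $C$, with the following property. For each $S$, the images in $\fa(S)$ of the \emph{vertices} $\fa(\{i\})$, $i\in S$, are independent over $C$, and $\fa(S)$ is the algebraic closure of these images and $C$. A \emph{solution} is an extension of $\fa$ to all subsets of $[n]$ with the same property. We say that \emph{$n$-amalgamation holds over $C$} if every such problem has a solution.
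\end{definition}

\begin{definition}(See \cite{gkkboundary,gkkhurewicz}.)\label{def:gamma}
Let $n\geq 2$ and let $a_1,\dots,a_{n+1}$ be independent over $C$. Let $\Cyc$ be the group of elementary permutations of $\bar a_{[n]}$ which fix $\bar a_{[n]\setminus i}$ pointwise for all $i\leq n$. Let $\Bd\trianglelefteq\Cyc$ consist of those which extend to an elementary permutation of $\bar a_{[n+1]}$ fixing $\bar a_{[n+1]\setminus i}$ pointwise for all $i\leq n$. We put
\[\Gamma(a_1,\dots,a_{n+1}/C)=\Cyc/\Bd.\]
The tuple $(a_1,\dots,a_{n+1})$ \emph{satisfies $\B(n+1)$ over $C$} if this group is trivial. For a Morley sequence of a type $q$ over $C$, the group is denoted by $\Gamma_n(q)$.
\end{definition}

By the Galois correspondence, $\Cyc/\Bd$ is the automorphism group of the left-hand side of
\begin{equation}\label{eq:B}
\bar a_{[n]}\cap\dcl\Big(\bigcup_{i\leq n}\bar a_{[n+1]\setminus i}\Big)\ \supseteq\ \dcl\Big(\bigcup_{i\leq n}\bar a_{[n]\setminus i}\Big)
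\end{equation}
over the right-hand side, which is the definition in \cite{gkkhurewicz}. Moreover, $\B(n+1)$ holds if and only if \eqref{eq:B} is an equality. It depends only on the sets $\acl(Ca_i)$.

\subsection{Milnor's construction}
Let $\cF_\bullet$ be Milnor's free simplicial group on the simplicial circle. Its classifying space $\overline W\cF_\bullet$ has the homotopy type of $\Sp^2$ \cite{milnor}. The group $\cF_k$ is free on the $k$-simplices $y_1,\dots,y_k$ other than the base point. Put $y_0=y_{k+1}=1$ and $g_j=y_j^{-1}y_{j+1}$. As in \cite{wu}, we get
\[\cF_k=\langle g_0,\dots,g_k\mid g_0g_1\cdots g_k=1\rangle,\]
and the face map $d_i$ kills $g_i$ and renumbers the other generators in order. Let $\widehat\cF_\bullet$ be the degreewise profinite completion. The homotopy groups of a simplicial group are computed by its Moore complex, so
\begin{equation}\label{eq:moore}
\pi_{k}(\widehat\cF_\bullet)=\bigcap_{i=0}^{k}\ker\big(d_i|_{\widehat\cF_k}\big)\Big/\,d_0\Big(\bigcap_{i=1}^{k+1}\ker\big(d_i|_{\widehat\cF_{k+1}}\big)\Big).
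\end{equation}

\begin{fact}(See \cite[Theorems 4.3 and 6.7]{am}.)\label{fact:am}
Let $Y$ be a simply connected CW complex with finitely generated homotopy groups, and let $(Y_\alpha)$ be a cofiltered system of simply connected CW complexes with finite homotopy groups. Suppose that compatible pointed maps $Y\to Y_\alpha$ induce an isomorphism $\varinjlim H^*(Y_\alpha,M)\cong H^*(Y,M)$ for every finite abelian group $M$. Then $\varprojlim\pi_k(Y_\alpha)\cong\widehat\pi_k(Y)$ for all $k$.
\end{fact}

The following is a standard consequence; the pro-$\ell$ version is in \cite{quillen}.

\begin{lemma}\label{lem:milnor}
For all $k$ we have $\pi_k(\widehat\cF_\bullet)\cong\widehat\pi_{k+1}(\Sp^2)$.
\end{lemma}
\begin{proof}
Let $Q_\bullet$ range over the degreewise finite quotients of $\cF_\bullet$. If $N\trianglelefteq\cF_k$ has finite index, then intersecting the preimages of $N$ under all simplicial operators $\cF_j\to\cF_k$ gives a simplicial normal subgroup of degreewise finite index. Hence $\widehat\cF_\bullet=\varprojlim Q_\bullet$. Inverse limits of finite groups are exact, so
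\[\pi_k(\widehat\cF_\bullet)=\varprojlim\pi_k(Q_\bullet)=\varprojlim\pi_{k+1}(\overline WQ_\bullet).\]
As $Q_0=1$, each $\overline WQ_\bullet$ is simply connected. A finitely generated free group has the same cohomology with finite coefficients as its profinite completion \cite[I.2.6]{serre}. The natural spectral sequence $H^j(Q_i,M)\Rightarrow H^{i+j}(\overline WQ_\bullet,M)$ therefore shows that Fact \ref{fact:am} applies to the maps $\overline W\cF_\bullet\to\overline WQ_\bullet$.
\end{proof}

\section{A criterion for higher amalgamation}\label{sec:criterion}

The arguments of this section are variants of those in \cite[Section 4]{hrushovski} and \cite{gkkboundary}. We give them in full because we need statements over one fixed base.

\begin{lemma}\label{lem:glue}
Let $a_1,\dots,a_N$ be independent over $C$ and let $s\leq N$. Assume that $(a_1,\dots,a_r)$ satisfies $\B(r)$ over $\bar a_{[N]\setminus[r]}$ whenever $3\leq r\leq s$. For $i\leq s$ let $\tau_i$ be an elementary permutation of $\bar a_{[N]\setminus i}$ fixing $C$ and the $a_j$ with $j\neq i$. If the $\tau_i$ agree on the intersections of their domains, then they have a common extension to an elementary permutation of $\bar a_{[N]}$ which fixes all the $a_j$.
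\end{lemma}
\begin{proof}
We use induction on $s$. For $s=1$ this is stationarity of $\tp(a_1/C)$. Let $s>1$. Composing with the inverse of a common extension of $\tau_1,\dots,\tau_{s-1}$, we may assume that these maps are identities. Then $\tau_s$ fixes $\bar a_{[N]\setminus\{i,s\}}$ for all $i<s$. If $s=2$, we conclude by stationarity over $\bar a_{[N]\setminus[2]}$. If $s\geq 3$, the required extension is the one given by $\B(s)$ over $\bar a_{[N]\setminus[s]}$.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $a_1,\dots,a_n$ be independent over $C$. Assume that for all disjoint $R,T\subseteq[n]$ with $|R|\geq 3$ and $R\cup T\neq[n]$, the tuple $(a_i)_{i\in R}$ satisfies $\B(|R|)$ over $\bar a_T$. Then every $n$-amalgamation problem $\fa$ over $C$ whose vertices are isomorphic over $C$ to the sets $\bar a_{\{i\}}$ has a solution.
\end{lemma}
\begin{proof}
We may assume that $a_i$ enumerates $\bar a_{\{i\}}$. By induction on $|S|$ we find elementary bijections $\iota_S\colon\fa(S)\to\bar a_S$, for $S\subsetneq[n]$, which turn the transition maps of $\fa$ into inclusions. The vertices are dealt with by assumption. For $|S|\geq 2$, stationarity gives a bijection $\iota'_S$ that is compatible with the vertices. For $i\in S$ put
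\[\tau_i=\iota_{S\setminus i}\circ\big(\iota'_S\circ\fa(S\setminus i\to S)\big)^{-1}.\]
These permutations of the sets $\bar a_{S\setminus i}$ agree on overlaps, by functoriality and the induction hypothesis. Let $\tau$ be a common extension as in Lemma \ref{lem:glue}, and put $\iota_S=\tau\circ\iota'_S$. In the end $\bar a_{[n]}$, with the maps $\iota_S$, is a solution.
\end{proof}

\begin{lemma}\label{lem:nonexist}
Let $n\geq 3$ and let $a_1,\dots,a_{n+1}$ be independent over $C$. Assume that $(a_1,\dots,a_n)$ fails $\B(n)$ over $C$, while $(a_1,\dots,a_r)$ satisfies $\B(r)$ over $\bar a_{[n+1]\setminus[r]}$ for all $3\leq r\leq n$. Then some $(n+1)$-amalgamation problem over $C$ with vertices $\bar a_{\{i\}}$ has no solution.
\end{lemma}
\begin{proof}
Choose a permutation $\sigma\in\Cyc\setminus\Bd$ of $\bar a_{[n-1]}$ witnessing the failure of $\B(n)$. Put $\fa(S)=\bar a_S$ for $S\subsetneq[n+1]$. Let all transition maps be inclusions, except that $\fa([n-1]\to[n])$ is $\sigma$ followed by the inclusion. This is a functor, since $\sigma$ fixes $\bar a_S$ for $S\subsetneq[n-1]$.

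Suppose that it has a solution. By stationarity we may assume that $\fa([n+1])=\bar a_{[n+1]}$ and that the vertices are mapped in by inclusions. The map $\tau_i=\fa([n+1]\setminus i\to[n+1])$ is then a permutation of $\bar a_{[n+1]\setminus i}$. The maps $\tau_1,\dots,\tau_n$ agree on overlaps, so by Lemma \ref{lem:glue} we may assume that they are identities. Functoriality now says that $\tau_{n+1}$ fixes $\bar a_{[n]\setminus i}$ for $i<n$, and that $\tau_{n+1}\circ\sigma$ is the identity of $\bar a_{[n-1]}$. Hence $\sigma^{-1}\in\Bd$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
\begin{enumerate}
\item If all independent triples satisfy $\B(3)$ over $C$, then 3- and 4-amalgamation hold over $C$.
\item If $n\geq 3$ and some independent tuple fails $\B(n)$ over $C$, then $(n+1)$-amalgamation fails over $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is a special case of Lemma \ref{lem:exist}. For (2), suppose that $(a_1,\dots,a_n)$ fails $\B(n)$, and let $a_{n+1}$ enumerate a model $M\supseteq C$ that is independent from $a_1,\dots,a_n$ over $C$. We check the remaining hypothesis of Lemma \ref{lem:nonexist} by the usual coheir argument (compare \cite[(1.9)]{acfa}).

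Let $3\leq r\leq n$ and let $c\in\bar a_{[n+1]\setminus r}$. Suppose that $c=h(c_1,\dots,c_{r-1})$, where $h$ is a $\emptyset$-definable function and $c_i\in\bar a_{[n+1]\setminus i}$. Choose formulas $\varphi_i(z,a_r,d_i)$ satisfied by $c_i$, with $d_i\in\bar a_{[n+1]\setminus\{i,r\}}$, such that all instances of $\varphi_i$ are algebraic. The type of $a_r$ over $\bar a_{[n+1]\setminus r}$ is finitely satisfiable in $M$. So there are $e\in M$ and solutions $c_i'$ of $\varphi_i(z,e,d_i)$ with $c=h(c'_1,\dots,c'_{r-1})$. As $c_i'\in\bar a_{[n+1]\setminus\{i,r\}}$, this proves $\B(r)$.
\end{proof}

\section{4-amalgamation over the generic point of a torus}\label{sec:four}

\begin{convention}
From now on we work in $\CCM$. We fix a two-dimensional complex torus $X=\C^2/\Lambda$ with $\mathrm{NS}(X)=0$, a generic point $a$ of $X$, and $A=\acl(a)$. By $X^\circ$ we denote the complement of a finite subset of $X$, which we enlarge whenever necessary.
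\end{convention}

Every torus isogenous to $X$ has trivial N\'eron--Severi group. It therefore contains no curves and has no non-constant meromorphic functions. In particular, the sets $X^\circ$ are exactly the non-empty Zariski open subsets of $X$. The universal cover of $X^\circ$ is the complement of a discrete subset of $\mathbb{R}^4$, so
\begin{equation}\label{eq:pi}
\pi_1(X^\circ)=\Lambda\qquad\text{and}\qquad\pi_2(X^\circ)=0.
\end{equation}

\begin{lemma}\label{lem:A}
Every finite subset of $A$ lies in $\dcl(a')$ for some isogeny $X'\to X$ and some $a'\in X'$ over $a$. Moreover, $A\cap K=\C$.
\end{lemma}
\begin{proof}
By \eqref{eq:pi}, every connected finite covering of $X^\circ$ is the restriction of an isogeny, so Fact \ref{fact:covers} gives the first claim. An element of $\dcl(a')\cap K$ is the value at $a'$ of a meromorphic function on $X'$, and is thus in $\C$.
\end{proof}

\begin{theorem}\label{thm:B3}
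Every independent triple satisfies $\B(3)$ over $A$. Consequently, 3- and 4-amalgamation hold over $A$.
\end{theorem}
\begin{proof}
It suffices to consider finite tuples $b_1,b_2,b_3$, independent over $A$. Let $c\in\acl(Ab_1b_2)$ and assume that $c\in\dcl(c_1,c_2)$ with $c_i\in\acl(Ab_ib_3)$. We have to show that $c\in\dcl(\acl(Ab_1),\acl(Ab_2))$.

By Lemma \ref{lem:A}, after replacing $X$ by an isogenous torus, we may assume that the only parameter from $A$ involved is $a$, and that each $\tp(b_i/a)$ is stationary. Adding $a$ to $b_i$ and resolving singularities, we may further assume that $b_i$ is a generic point of a compact manifold $Y_i$ with a holomorphic surjection $Y_i\to X$ taking $b_i$ to $a$. By stationarity and Stein factorisation, its fibres are connected.

We will use the following observation. If $U_i\subseteq Y_i$ is a dense Zariski open set then, over a suitable $X^\circ$, the map $U_i\to X^\circ$ is a submersion and a locally trivial fibre bundle, whose fibre is connected and has finitely generated fundamental group. To see this, blow up so that $Y_i\setminus U_i$ is a simple normal crossing divisor, and apply generic smoothness and Ehresmann's theorem to its strata. For such $U_i$ and for $S\subseteq[3]$, let $U_S$ be the fibre product of the $U_i$, $i\in S$, over $X^\circ$. It is a connected manifold with generic point $(b_i)_{i\in S}$.

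\medskip\noindent
\textbf{Step 1}: \textit{For suitable $U_1$, $U_2$ and $X^\circ$, the covering attached to $c$ extends to a covering of $U_{12}$.}

Start with any choice of the $U_i$. The elements $c$, $c_1$, $c_2$ give coverings of dense Zariski open sets $O_{12}\subseteq U_{12}$, $O_{13}\subseteq U_{13}$ and $O_{23}\subseteq U_{23}$. Choose a dense Zariski open $O\subseteq U_{123}$ lying over all three, on which the covering attached to $(c_1,c_2)$ maps onto the covering attached to $c$. The former is a component of the fibre product of the pull-backs of the coverings of $O_{13}$ and $O_{23}$. The latter is the whole pull-back of the covering of $O_{12}$, because $U_{123}\to U_{12}$ has connected fibres.

Let $D$ be a component of codimension one of $U_{12}\setminus O_{12}$, and suppose that $D$ dominates both $U_1$ and $U_2$. Then the irreducible hypersurface $D\times_{X^\circ}U_3$ of $U_{123}$ dominates both $U_{13}$ and $U_{23}$. A small loop in $O$ around a general point of this hypersurface therefore has null-homotopic images in $O_{13}$ and in $O_{23}$. It acts trivially on the covering attached to $(c_1,c_2)$, and hence on the one attached to $c$. Its image in $O_{12}$ is a meridian of $D$. Thus the covering of $O_{12}$ has trivial monodromy around $D$.

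Each of the finitely many other components of codimension one fails to dominate some $U_i$, and we remove the closure of its image from $U_i$. We then shrink $X^\circ$ so that the observation applies again. The map $\pi_1(O_{12}\cap U_{12})\to\pi_1(U_{12})$ is onto, and its kernel is normally generated by the meridians of the remaining components. This proves Step 1.

\medskip\noindent
\textbf{Step 2}: \textit{Put $G_i=\pi_1(U_i)$ and $H=\pi_1(U_{12})$. Every subgroup of finite index of $H$ contains the preimage of $G_1'\times G_2'$ for some normal subgroups $G_i'\trianglelefteq G_i$ of finite index.}

By \eqref{eq:pi}, the homotopy sequences of our three bundles over $X^\circ$ give short exact sequences of fundamental groups. Comparing them, we see that $H=G_1\times_\Lambda G_2$ and that all these groups are finitely generated. In particular, $H$ is normal in $G_1\times G_2$, with quotient $\Lambda$. The given subgroup contains a characteristic subgroup $H'$ of finite index in $H$. The group $(G_1\times G_2)/H'$ is finitely generated and finite-by-abelian, hence residually finite. So some subgroup of finite index of $G_1\times G_2$ meets $H$ inside $H'$, and Step 2 follows.

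\medskip
Apply Step 2 to the subgroup defining the covering of Step 1. By Fact \ref{fact:covers}, the Galois covering of $U_i$ defined by $G_i'$ is attached to some $b_i'\in\acl(b_i)$, and $c\in\dcl(b_1,b_2,b_1',b_2')$. This proves $\B(3)$. The last assertion is Proposition \ref{prop:criterion}(1).
\end{proof}

\section{A counterexample to 5-amalgamation}\label{sec:five}

\begin{fact}(See \cite{ef}.)\label{fact:ef}
There is a two-dimensional complex torus $X$ with $\mathrm{NS}(X)=0$ and a holomorphic vector bundle $E$ of rank $2$ on $X$ which has no coherent subsheaf of rank $1$.
\end{fact}

\begin{convention}
We fix such $X$ and $E$. Since $\mathrm{Pic}(X)=\mathrm{Pic}^0(X)$ is divisible, after twisting $E$ we may assume that $\det E$ is trivial, and we fix a trivialisation. The total space $E$ is Zariski open in the projectivisation of $E\oplus\mathcal{O}$. Its fibre $V=E_a$ is thus an $a$-definable two-dimensional $K$-vector space, with an $a$-definable form $\det\colon V\times V\to K$. A \emph{frame} is a pair $f=(e,e')\in V^2$ with $\det(e,e')=1$. We write $\Pj(V)$ for the set of lines of $V$, and $[v]$ for the line spanned by $v$.
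\end{convention}

\begin{lemma}\label{lem:noline}
No element of $\Pj(V)$ lies in $A$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:A}, such an element would give an isogeny $\rho\colon X'\to X$ and a saturated subsheaf $L\subset\rho^*E$ of rank $1$, which is a line bundle. It cannot be invariant under the finite abelian group $\ker\rho$, as it would then descend to $X$. So it has a translate $L'\neq L$. The determinant of $L\oplus L'\to\rho^*E$ is non-zero, and it vanishes nowhere because $X'$ has no curves. Hence $\rho^*E\cong L\oplus L'$.

As $L\in\mathrm{Pic}^0(X')$, we have $L'\cong L\cong\rho^*L_0$ for some $L_0\in\mathrm{Pic}^0(X)$. Therefore $\rho^*(E\otimes L_0^{-1})$ is trivial. The group $\ker\rho$ has a common eigenvector in its two-dimensional space of sections. The line subbundle spanned by this section descends to $X$, contradicting the choice of $E$.
\end{proof}

\begin{lemma}\label{lem:binding}
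Every element of $\SL(V)$ is induced by an automorphism of the monster model which fixes $A\cup K$ pointwise. If $f$ is a frame and $t$ is a tuple from $K$, then $\tp(f,t/A)$ depends only on the field type of $t$ over $\C$. In particular, $\dcl(Aft)\cap K=\C(t)$.
\end{lemma}
\begin{proof}
By stable embeddedness and Lemma \ref{lem:A}, every $A$-definable subset of a power of $K$ is definable over $\C$ in the field language. Let $H$ be the group of permutations of $V$ induced by automorphisms over $A\cup K$. By the binding group theorem \cite[Chapter 2]{poizat}, $H$ is $A$-definable. It is thus an algebraic subgroup of $\SL(V)$.

Suppose that $H$ is infinite and proper. Its identity component is then a non-trivial connected solvable group, and so fixes exactly one or two lines. These lie in $A$, contrary to Lemma \ref{lem:noline}. Suppose that $H$ is finite. The code of an $H$-orbit of frames lies in $\dcl(A\cup K)$, so there is an $A$-definable function from a non-empty subset of some $K^s$ to such codes. Its domain is definable over $\C$ and hence has a point in $\C^s$. The corresponding orbit is finite and $A$-definable. So $A$ contains a frame, again contrary to Lemma \ref{lem:noline}.

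Hence $H=\SL(V)$, and all frames have the same type over $A\cup K$. Together with the first sentence of the proof, this gives the remaining claims.
\end{proof}

The next lemma is the point at which analytic geometry enters the computation of the groups $\Gamma_n(p)$.

\begin{lemma}\label{lem:acl}
If $f$ is a frame and $t$ is a finite tuple from $K$, then $\acl(Aft)=\dcl(Af,\C(t)^{\alg})$. In particular, $\acl(Af)=\dcl(Af)$.
\end{lemma}
\begin{proof}
We may assume that $t\in K^r$ is algebraically independent over $\C$. Let $\Fr\to X$ be the principal $\SL_2(\C)$-bundle of frames of $E$. By Lemma \ref{lem:binding}, $(a,f,t)$ is a generic point of $\Fr\times\C^r$. Let $c\in\acl(Aft)$ be attached to a covering of the Zariski open set $O\subseteq\Fr\times\C^r$.

The set of $u\in K^r$ such that $(a,f',u)\notin O$ for some frame $f'$ is $a$-definable, hence definable over $\C$. It does not contain $t$, by Lemma \ref{lem:binding}. So it misses $U(K)$ for some non-empty algebraic open set $U\subseteq\C^r$. As $a$ is generic, it follows that $\Fr|_{X^\circ}\times U\subseteq O$ for a suitable $X^\circ$.

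Since $\SL_2(\C)$ is simply connected, $\Fr|_{X^\circ}\times U$ has fundamental group $\Lambda\times\pi_1(U)$. Our covering is therefore a quotient of the Galois covering obtained from an isogeny $X'\to X$ and a finite Galois covering $U'\to U$. By the Riemann existence theorem, $U'\to U$ is algebraic. Fact \ref{fact:covers}(3) now gives $c\in\dcl(a',f,t')$ with $a'\in A$ and $t'$ a tuple from $\C(t)^{\alg}$.
\end{proof}

\begin{proposition}\label{prop:five}
Some independent quadruple fails $\B(4)$ over $A$. Hence 5-amalgamation fails over $A$.
\end{proposition}
\begin{proof}
Let $v_1,\dots,v_5$ be independent generic vectors of $V$, and put $\ell_i=[v_i]$. We take
\[a_1=(\ell_1,\ell_2),\qquad a_2=\ell_3,\qquad a_3=\ell_4,\qquad a_4=\ell_5.\]
For $i,j\in\{3,4,5\}$ consider the cross-ratio
\[r_{ij}=\frac{\det(v_1,v_j)\det(v_2,v_i)}{\det(v_2,v_j)\det(v_1,v_i)}\in\dcl(A\ell_1\ell_2\ell_i\ell_j).\]
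Put $\lambda=r_{34}$, which is transcendental over $\C$. As $\lambda=r_{35}r_{54}$, any cube root of $\lambda$ lies in $\bar a_{\{1,2,3\}}\cap\dcl(\bar a_{\{1,2,4\}},\bar a_{\{1,3,4\}})$.

Choose a frame $f=(e,e')$ with $\ell_1=[e]$, $\ell_2=[e']$ and $\ell_3=[e+e']$. Then $\ell_4=[e+\lambda e']$. Consider also the frames
\[f'=(\lambda^{-1/2}e,\ \lambda^{1/2}e')\qquad\text{and}\qquad f''=\Big(e+e',\ \frac{e+\lambda e'}{\lambda-1}\Big).\]
By Lemma \ref{lem:acl} we have $\bar a_{\{1,2\}}\subseteq\dcl(Af)$, $\bar a_{\{1,3\}}\subseteq\dcl(Af')$ and $\bar a_{\{2,3\}}\subseteq\dcl(Af'')$. All three sets are thus contained in $\dcl(Af\lambda^{1/2})$. This set meets $K$ in $\C(\lambda^{1/2})$, which contains no cube root of $\lambda$. So \eqref{eq:B} is a strict inclusion, and Proposition \ref{prop:criterion}(2) applies.
\end{proof}

\section{The obstruction groups of a generic vector}\label{sec:spheres}

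\subsection{Coloured points on a line}
Let $L$ be an algebraically closed field of characteristic $0$. For $D\subseteq\Pj^1(L)$, let $\Pi(D)$ be the Galois group of the maximal extension of $L(t)$ that is unramified outside $D$. It is the inverse limit of the groups $\Pi(D')$ for finite $D'\subseteq D$.

\begin{fact}(See \cite[XIII.2.12 and XIII.4.6]{sga}.)\label{fact:line}
\begin{enumerate}
\item Let $D$ be finite and ordered in any way. There are generators $g_x$ of inertia groups at the points $x\in D$ such that $\Pi(D)$ is the profinite group generated by the $g_x$, subject only to the relation that their ordered product is $1$. For $D'\subseteq D$, the map $\Pi(D)\to\Pi(D')$ is the quotient by the $g_x$ with $x\notin D'$.
\item Let $L_0\subseteq L$ be algebraically closed. The maximal extension of $L(t)$ unramified outside $\Pj^1(L_0)$ is $L\cdot L_0(t)^{\alg}$. For $D\subseteq\Pj^1(L_0)$, the group $\Pi(D)$ is the same over $L_0$ and over $L$.
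\end{enumerate}
\end{fact}

\begin{definition}
Fix $m\geq 1$, and suppose that each point $x$ of the line has been assigned a set of \emph{colours} $c(x)\subseteq[m]$. Let $R_i(D)$ be the closed normal subgroup of $\Pi(D)$ generated by the inertia groups at the points $x\in D$ with $i\in c(x)$. We put
\[Z(D)=\bigcap_{i=1}^mR_i(D).\]
A point $x$ is \emph{colourless} if $c(x)=\emptyset$.
\end{definition}

Note that $Z(D)$ is the inverse limit of the groups $Z(D')$ for finite $D'\subseteq D$.

\begin{lemma}\label{lem:colourless}
If $D'\subseteq D$ and $D'$ contains a colourless point, then $Z(D)\to Z(D')$ is onto.
\end{lemma}
\begin{proof}
By compactness we may assume that $D$ is finite. Let $x_0\in D'$ be colourless, and choose generators for $\Pi(D)$ as in Fact \ref{fact:line}. The group $\Pi(D')$ is free on the images of the $g_x$ with $x\in D'\setminus\{x_0\}$. Sending these back to the $g_x$ defines a section $\Pi(D')\to\Pi(D)$. Each $R_i(D')$ is normally generated by some of the free generators, so the section maps it into $R_i(D)$.
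\end{proof}

\begin{proposition}\label{prop:colours}
Let $L\subseteq L^+$ be algebraically closed, let $m\geq 2$, and let $\Pj^1(L^+)$ be coloured. Assume that
\begin{enumerate}
\item no point of $\Pj^1(L)$ is colourless, but some $x_0\in\Pj^1(L^+)$ is;
\item there are $x_1,\dots,x_m\in\Pj^1(L)$ with $c(x_i)=\{i\}$.
\end{enumerate}
Let $Q$ be the quotient of $Z(\Pj^1(L))$ by the image of $Z(\Pj^1(L^+))$. Then $Q\cong\widehat\pi_m(\Sp^2)$. Moreover, the class in $Q$ of an element of $Z(\Pj^1(L))$ depends only on its image in $\Pi(\{x_1,\dots,x_m\})$.
\end{proposition}
\begin{proof}
Put $D_0=\{x_1,\dots,x_m\}$. For finite $D$ with $D_0\subseteq D\subseteq\Pj^1(L)$, let $\Bd(D)$ be the image of $Z(D\cup\{x_0\})$ in $Z(D)$, and put $Q(D)=Z(D)/\Bd(D)$. By Lemma \ref{lem:colourless}, $\Bd(D)$ is also the image of $Z(\Pj^1(L^+))$. Hence $Q=\varprojlim Q(D)$.

We claim that for $y\in\Pj^1(L)\setminus D$ and $D^*=D\cup\{y\}$, the map $Q(D^*)\to Q(D)$ is an isomorphism. Pick $j\in c(y)$. Choose generators for $\Pi(D^*\cup\{x_0\})$ with respect to an ordering in which $y$ immediately follows $x_j$. We use the same letters for their images in quotients.

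For surjectivity, define $s\colon\Pi(D)\to\Pi(D^*)$ by $s(g_{x_j})=g_{x_j}g_y$ and $s(g_x)=g_x$ for $x\neq x_j$. This respects the product relation and is a section of the projection. The only colour of $x_j$ is $j$, and $y$ also has this colour. So $s(R_i(D))\subseteq R_i(D^*)$ for all $i$, and $Z(D^*)\to Z(D)$ is onto.

For injectivity, note that $\Bd(D^*)\to\Bd(D)$ is onto by Lemma \ref{lem:colourless}. It therefore suffices to show that every $z\in Z(D^*)$ with trivial image in $\Pi(D)$ lies in $\Bd(D^*)$. The group $\Pi(D^*)$ is free on the $g_x$ with $x\neq x_j$. Let $s'\colon\Pi(D^*)\to\Pi(D^*\cup\{x_0\})$ be the section which fixes these generators. For $i\neq j$ the subgroup $R_i(D^*)$ is normally generated by free generators, so $s'(z)\in R_i(D^*\cup\{x_0\})$. Moreover, $z$ lies in the closed normal subgroup generated by $g_y$, and $j\in c(y)$. So $s'(z)\in R_j(D^*\cup\{x_0\})$ as well. Thus $z\in\Bd(D^*)$, which proves the claim.

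It follows that $Q\to Q(D_0)$ is an isomorphism. Finally, $\Pi(D_0\cup\{x_0\})\to\Pi(D_0)$ is the face map $d_0\colon\widehat\cF_m\to\widehat\cF_{m-1}$. The subgroups $R_1,\dots,R_m$ are the kernels of $d_1,\dots,d_m$ in $\widehat\cF_m$, and those of $d_0,\dots,d_{m-1}$ in $\widehat\cF_{m-1}$. By \eqref{eq:moore} and Lemma \ref{lem:milnor}, $Q(D_0)=\pi_{m-1}(\widehat\cF_\bullet)\cong\widehat\pi_m(\Sp^2)$.
\end{proof}

\subsection{Computation of the groups}
Let $p$ be the generic type of $V$ over $A$, and let $(v_i)$ be a Morley sequence of $p$. For a finite set of indices $S$, put $\bar v_S=\acl(A,v_i:i\in S)$ and
\[k_S=\C\big(\det(v_i,v_j):i,j\in S\big),\qquad F_S=k_S^{\alg}\subseteq K.\]

\begin{lemma}\label{lem:fields}
If $|S|\geq 2$, then $\bar v_S\cap K=F_S$, and restriction is an isomorphism
\[\Aut\big(\bar v_S/A,(v_i)_{i\in S}\big)\cong\Gal(F_S/k_S).\]
If $S'\subseteq S$ and $|S'|\geq 2$, then an element of this group fixes $\bar v_{S'}$ pointwise if and only if it fixes $F_{S'}$ pointwise.
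\end{lemma}
\begin{proof}
Take distinct $i,j\in S$. Over $A$, the tuple $(v_l)_{l\in S}$ is interdefinable with the frame $(v_i,v_j/\det(v_i,v_j))$ together with the generators of $k_S$. So $\bar v_S=\dcl(A,(v_l)_{l\in S},F_S)$ by Lemma \ref{lem:acl}, and likewise for $S'$. All claims now follow from Lemma \ref{lem:binding}.
\end{proof}

\begin{theorem}\label{thm:gamma}
Let $n\geq 2$. Then $\Gamma_n(p)\cong\widehat\pi_{n-1}(\Sp^3)$. If $T$ is a non-empty finite set of indices and $p_T$ is the non-forking extension of $p$ to $\bar v_T$, then $\Gamma_n(p_T)=1$.
\end{theorem}
\begin{proof}
We treat both statements together by allowing $T=\emptyset$. Put $m=n-1$. The case $T=\emptyset$, $n=2$ is covered by Theorem \ref{thm:B3}, so we assume that $|T|+m\geq 2$. We take $T$ disjoint from $\{0,\dots,m\}$, and write the Morley sequence over $\bar v_T$ in Definition \ref{def:gamma} as $v_1,\dots,v_m,w,v_0$. Put
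\[I=T\cup[m],\qquad I^+=I\cup\{0\},\qquad \ell=[w],\qquad q_j=\det(v_j,w).\]
For non-empty $S\subseteq I^+$ we consider the fields $F_S\subseteq M_S\subseteq N_S$, where
\[M_S=F_S(q_j/q_k:j,k\in S)^{\alg}\qquad\text{and}\qquad N_S=F_S(q_j:j\in S)^{\alg}.\]
By Lemmas \ref{lem:binding} and \ref{lem:acl} we have $M_S=\acl(\bar v_S,\ell)\cap K$ and $N_S=\acl(\bar v_S,w)\cap K$. (For $S=\{j\}$, the pair $(v_j,\ell)$ is interdefinable with a frame and $M_S=\C$.)

For $J\in\{I,I^+\}$ we have an exact sequence $1\to\Psi_J\to G_J\to\Phi_J\to 1$, where
\begin{align*}
G_J&=\Gal\big(N_J/F_J(q_j:j\in J)\big),\\
\Phi_J&=\Gal\big(M_J/F_J(q_j/q_k:j,k\in J)\big),\\
\Psi_J&=\Gal\big(N_J/M_J(q_j:j\in J)\big).
\end{align*}
Let $Z(G_J)$ and $Z(\Psi_J)$ be the subgroups fixing $N_{J\setminus i}$ for all $i\in[m]$. Let $Z(\Phi_J)$ be the subgroup fixing $M_{J\setminus i}$ for all $i\in[m]$. Then $Z(G_J)$ maps to $Z(\Phi_J)$ with kernel $Z(\Psi_J)$. We write $\res$ for the restriction maps from $I^+$ to $I$. By Lemma \ref{lem:fields}, the group to be computed is
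\[\Gamma=Z(G_I)/\res Z(G_{I^+}).\]
It maps naturally to $Q=Z(\Phi_I)/\res Z(\Phi_{I^+})$.

\medskip\noindent
\textbf{Step 1}: \textit{If $T\neq\emptyset$, then $Q=1$. If $T=\emptyset$, then $Q\cong\widehat\pi_m(\Sp^2)$.}

For distinct $j,k\in J$, the function $\det(v_j,\cdot)/\det(v_k,\cdot)$ is a coordinate on $\Pj(V)$. It identifies $\Pj(V)\cap\bar v_J$ with $\Pj^1(F_J)$, and $\Phi_J$ is the absolute Galois group of the function field $F_J(q_j/q_k)$ of this line. Give a point $x\in\Pj(V)\cap\bar v_J$ the colour $i\in[m]$ if $x\notin\bar v_{J\setminus i}$. By independence $\bar v_I\cap\bar v_{I^+\setminus i}=\bar v_{I\setminus i}$, so the colouring for $I^+$ extends the one for $I$.

The subgroup of $\Phi_J$ fixing $M_{J\setminus i}$ is $R_i(\Pj^1(F_J))$. If $|J\setminus i|\geq 2$, this is Fact \ref{fact:line}(2), applied to a coordinate with $j,k\in J\setminus i$. If $J\setminus i=\{j\}$, then $M_{J\setminus i}=\C$. In this case every point other than $[v_j]$ has colour $i$, since the stabiliser of $v_j$ in $\SL(V)$ is transitive on these points. So both subgroups are all of $\Phi_J$. We conclude that $Z(\Phi_J)=Z(\Pj^1(F_J))$.

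If $j\in T$, then $[v_j]$ is a colourless point of $\Pj^1(F_I)$, and $Q=1$ by Lemma \ref{lem:colourless}. Suppose that $T=\emptyset$. A colourless point of $\Pj^1(F_I)$ would lie in $\bigcap_i\bar v_{I\setminus i}=A$, which Lemma \ref{lem:noline} excludes. The point $[v_0]$ is colourless, and $c([v_i])=\{i\}$ for $i\in[m]$. So Proposition \ref{prop:colours} applies.

\medskip\noindent
\textbf{Step 2}: \textit{We have $Z(\Psi_I)=\res Z(\Psi_{I^+})$.}

The group $\Psi_J$ is the absolute Galois group of $M_J(q_j)$, for any $j\in J$. The coordinates $q_j$ differ by non-zero factors from $M_J$. Give a point of this line the colour $i$ if the value of $q_k$ at it is not in $M_{J\setminus i}\cup\{\infty\}$, where $k\in I\setminus i$. This does not depend on $k$. By independence $M_I\cap M_{I^+\setminus i}=M_{I\setminus i}$, so again the two colourings are compatible. Since $N_{J\setminus i}=M_{J\setminus i}(q_k)^{\alg}$, Fact \ref{fact:line}(2) gives $Z(\Psi_J)=Z(\Pj^1(M_J))$. The point where all $q_j$ vanish is colourless, so Lemma \ref{lem:colourless} applies.

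\medskip\noindent
\textbf{Step 3}: \textit{The map $Z(G_J)\to Z(\Phi_J)$ is onto if $J=I^+$, and also if $J=I$ and $m\geq 3$.}

Put $j=0$ in the first case and $j=1$ in the second. Embed $N_J$ over $M_J(q_j)$ in the field of Puiseux series $\bigcup_rM_J((q_j^{1/r}))$. Let $\phi\in Z(\Phi_J)$ act on the coefficients of these series. This action fixes $F_J$ and all the $q_k$, so it induces a lift $\tilde\phi\in G_J$ of $\phi$. If $j\in J\setminus i$, then $N_{J\setminus i}$ lies in the algebraically closed subfield of series with coefficients in $M_{J\setminus i}$, and is fixed by $\tilde\phi$.

There remains the field $N_{I\setminus 1}$ in the second case. Write $q_2=uq_1$ and choose a compatible system of roots $u^{1/r}$. These roots lie in $M_{\{1,2\}}\subseteq M_{I\setminus 3}$, so they are fixed by $\phi$. The Puiseux series in $q_2^{1/r}=u^{1/r}q_1^{1/r}$ with coefficients in $M_{I\setminus 1}$ form an algebraically closed subfield. It contains $N_{I\setminus 1}$ and is fixed pointwise. Hence $\tilde\phi\in Z(G_J)$.

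\medskip
We can now conclude. Suppose that $\sigma\in Z(G_I)$ has trivial image in $Q$. By Step 3 for $I^+$, there is $\gamma\in Z(G_{I^+})$ such that $\sigma\cdot(\res\gamma)^{-1}\in Z(\Psi_I)$. By Step 2, $\sigma\in\res Z(G_{I^+})$. So $\Gamma\to Q$ is injective, and Step 1 settles the case $T\neq\emptyset$.

Let $T=\emptyset$. If $m\geq 3$, then $\Gamma\to Q$ is also surjective by Step 3, and $\pi_m(\Sp^2)\cong\pi_m(\Sp^3)$ by the Hopf fibration. If $m=2$, then an element of $Z(G_I)$ fixes all roots of $q_1$ and of $q_2$, as they lie in $N_{\{1\}}$ and $N_{\{2\}}$. It thus fixes all roots of $q_1/q_2$, that is, it has trivial image in $\Pi(\{[v_1],[v_2]\})$. By the last assertion of Proposition \ref{prop:colours}, its image in $Q$ is trivial. Hence $\Gamma=1$, and $\pi_2(\Sp^3)$ is trivial as well.
\end{proof}

\begin{fact}(See \cite{imw}.)\label{fact:imw}
For every $k\geq 3$ the group $\pi_k(\Sp^3)$ is non-trivial.
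\end{fact}

These groups are finitely generated and abelian, so their profinite completions are non-trivial too.

\begin{theorem}\label{thm:exact}
Let $n\geq 3$.
\begin{enumerate}
\item In $\CCM$, $n$-amalgamation holds over $A$ if and only if $n\leq 4$.
\item The $n$-amalgamation problems over $A$ whose vertices are of the form $\acl(Av)$, with $v\models p$, all have solutions if and only if $n\leq 5$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:gamma} and Fact \ref{fact:imw}, a Morley sequence of $p$ satisfies $\B(r)$ over $A$ exactly for $r=3,4$. A Morley sequence of $p_T$, for $T\neq\emptyset$, satisfies $\B(r)$ over $\bar v_T$ for all $r\geq 3$. So (2) follows from Lemma \ref{lem:exist} for $n\leq 5$ and from Lemma \ref{lem:nonexist} for $n\geq 6$. Part (1) follows from (2), Theorem \ref{thm:B3} and Proposition \ref{prop:five}.
\end{proof}

\section{Questions and remarks}\label{sec:questions}

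\subsection{A statement about fields}
By Lemma \ref{lem:fields}, Theorem \ref{thm:gamma} can be read without any model theory. Take $n+1$ vectors in the plane whose coordinates are algebraically independent over $\C$, and let $F_S$ be the algebraic closure of the field generated over $\C$ by the determinants of the vectors indexed by $S$. Writing products for composita, we have for all $n\geq 3$
\[\Gal\Big(F_{[n]}\cap\prod_{i\leq n}F_{[n+1]\setminus i}\ \Big/\ \prod_{i\leq n}F_{[n]\setminus i}\Big)\cong\widehat\pi_{n-1}(\Sp^3).\]
It would be interesting to write down the quadratic extension that corresponds to $\pi_4(\Sp^3)=\Z/2$.

\subsection{Other binding groups}
The sphere $\Sp^3$ has the homotopy type of $\SL_2(\C)$, the complex points of the binding group of $p$. Our proof uses that $\Pj(V)$ is a curve, and it does not extend to other groups as it stands. \textit{Let $q$ be the generic type of a principal bundle over $X$ whose binding group is a simply connected semisimple algebraic group $G$. Is $\Gamma_n(q)\cong\widehat\pi_{n-1}(G(\C))$ for all $n$?}

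\subsection{The hierarchy in $\CCM$}
By \cite{bhm}, 3-amalgamation over an algebraically closed set does not imply 4-amalgamation in $\CCM$. By Theorem \ref{thmA}, 4-amalgamation does not imply 5-amalgamation. The type $p$ shows that obstructions exist in all higher dimensions, but over $A$ they coexist with the one from Proposition \ref{prop:five}. \textit{Is there, for every $n$, an algebraically closed set in $\CCM$ over which $k$-amalgamation holds for all $k\leq n$ while $(n+1)$-amalgamation fails?}

\end{document}
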